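\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{Best constants in some free Khintchine inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchholz (2001) proved that for even integers $p$, the best constant in the free Khintchine inequality with matrix coefficients is the $L^p$ norm of a semicircular variable. We show that this is the best constant for every real $p \geq 4$ if the coefficients are positive semidefinite, and also if they are monomial matrices. The second case covers all variance profiles, and Jacobi operators with zero diagonal on universal covering trees. The main step is a sharp inequality of Lieb--Thirring type for operator-valued semicircular elements.
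\end{abstract}

\maketitle

\section{Introduction}

A Khintchine inequality bounds the $L^p$ norm of a linear combination of independent variables by a square function of the coefficients. For random signs and scalar coefficients, the best constants are known for all $p$ \cite{Haa}. In the free version, the signs are replaced by freely independent Haar unitaries $u_1, \ldots, u_n$ in a tracial probability space $(\mathcal{M}, \varphi)$, for instance the generators of a free group. The coefficients are $d \times d$ matrices $a_1, \ldots, a_n$, and $\norm{x}_p^p = (\Tr \otimes \varphi)(\abs{x}^p)$. The inequality reads
\begin{equation}
\label{Eq:Khintchine}
\norm{\sum a_i \otimes u_i}_p \leq K_p \max \left\{ \norm{\Bigl(\sum a_i a_i^\ast \Bigr)^{1/2}}_p, \norm{\Bigl(\sum a_i^\ast a_i \Bigr)^{1/2}}_p \right\}.
\end{equation}
By the free central limit theorem, $K_p^p$ is at least
\[
\kappa_p = \int_{\R} \abs{x}^p \,d\gamma(x) = \frac{2^p \, \Gamma(\frac{p+1}{2})}{\sqrt{\pi} \, \Gamma(\frac{p}{2} + 2)},
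\]
where $\gamma$ is the standard semicircular distribution.

Haagerup and Pisier \cite{HP} proved \eqref{Eq:Khintchine} for $p = \infty$ with $K_\infty = 2$. Buchholz \cite{Buc} proved it for even integers $p$ with the optimal constant $\kappa_p^{1/p}$, by expanding the moment over non-crossing pairings and estimating each term. For other exponents there is no such expansion. Interpolation between even exponents does not give the value $\kappa_p^{1/p}$ either, since $\log \kappa_p$ is strictly convex. This leaves the problem of finding the best constant when $p$ is not an even integer.

We solve this problem in the whole range $p \geq 4$ for two classes of coefficients: positive semidefinite matrices, and monomial matrices, that is, those with at most one non-zero entry in each row and each column. For both classes the best constant is $\kappa_p^{1/p}$ (Theorem~\ref{Thm:Haar}). The result is deduced from the inequality
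\begin{equation}
\label{Eq:Main}
\norm{\sum a_i \otimes s_i}_p^p \leq \kappa_p \Tr \Bigl( \sum a_i^2 \Bigr)^{p/2},
\end{equation}
where the $s_i$ are free standard semicircular variables and the $a_i$ are Hermitian. We prove \eqref{Eq:Main} for all real $p \geq 4$, provided that the map $b \mapsto \sum a_i b a_i$ is a positive operator for the Hilbert--Schmidt inner product, or preserves the diagonal matrices (Theorem~\ref{Thm:Main}). For arbitrary coefficients our argument gives \eqref{Eq:Main} only for $4 \leq p \leq 6$, so we do not settle the problem without a hypothesis on the coefficients.

The difficult range is $p > 6$. There we follow the classical route to sharp Lieb--Thirring inequalities \cite{LT,LW}. A trace formula gives the inequality for one test function, which vanishes to order $3/2$ at the ends of an interval, and the powers are recovered by integrating over dilations, as in Aizenman and Lieb \cite{AL}. Our trace formula is modelled on the sum rules for Jacobi matrices \cite{KS}. The idea of combining a sum rule with Jensen's inequality at the vertices of a tree appears in the work of Denisov \cite{Den}. In our setting the logarithmic term of the trace formula has no definite sign. We therefore estimate its derivative along a suitable deformation of an extremal covariance, and absorb the error into a deficit in the sixth moment.

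Section~\ref{Section:Preliminaries} collects the properties of operator-valued semicircular distributions that we use. Section~\ref{Section:Small} treats $4 \leq p \leq 6$ by a short convexity argument. Section~\ref{Section:Large} contains the trace formula and the proof of \eqref{Eq:Main}. In Section~\ref{Section:Haar} we pass from semicircular variables to Haar unitaries.

\section{Preliminaries}
\label{Section:Preliminaries}

\subsection{Covariances and their distributions}

Throughout, $(\B, \tr)$ is either the algebra $M_d(\C)$ with a positive multiple of the usual trace $\Tr$, or the commutative algebra $\C^d$ with $\tr b = \sum m_i b_i$ for some $m_i \geq 0$. We write $\nu[f] = \int f \,d\nu$, and denote by $\gamma_t$ the centered semicircular distribution with variance $t$.

\begin{Defn}
A \emph{covariance} on $(\B, \tr)$ is a completely positive map $\eta: \B \rightarrow \B$ such that $\tr(a \eta(b)) = \tr(\eta(a) b)$ for all $a, b \in \B$. Its \emph{variance} is $v = \eta(1)$. A covariance on $M_d(\C)$ is \emph{of positive type} if $\Tr(h \eta(h)) \geq 0$ for all Hermitian $h$.
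\end{Defn}

The following facts are standard, see \cite{Spe,Shl} and Chapters~9--10 of \cite{MS}. To each covariance $\eta$ there corresponds a positive $\B$-valued measure $\mu$ on $\R$, the semicircular distribution with covariance $\eta$. It is symmetric, is supported in the interval $\abs{x} \leq 2 \norm{v}^{1/2}$, and has the moments
\begin{equation}
\label{Eq:Moments}
M_0 = 1, \quad M_1 = 0, \quad M_{k+2} = \sum_{j=0}^k \eta(M_j) M_{k-j}.
\end{equation}
In particular, $\mu$ is a weakly continuous function of $\eta$. On the upper half plane $\C^+$, its Cauchy transform $G(z) = \int (z-x)^{-1} \,d\mu(x)$ satisfies
\begin{equation}
\label{Eq:Dyson}
G(z)^{-1} = z - \eta(G(z)).
\end{equation}
The element $\rho = - \Im G(z)$ is positive and invertible. Taking imaginary parts in \eqref{Eq:Dyson}, we get
\begin{equation}
\label{Eq:Imaginary}
G^{-1} \rho \, (G^{-1})^\ast = \Im z + \eta(\rho) \geq \eta(\rho).
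\end{equation}

We will compare the scalar measures $\nu = \nu_\eta$ and $\nu^0 = \nu_\eta^0$ given by
\[
\nu[f] = \tr \int_{\R} f(x) \,d\mu(x), \qquad \nu^0[f] = \tr \int_{\R} f(x v^{1/2}) \,d\gamma(x).
\]
If $\tr = \Tr$ and $\eta(b) = \sum a_i b a_i$ with Hermitian $a_i$, then $\nu$ is the distribution of $\sum a_i \otimes s_i$ with respect to $\Tr \otimes \varphi$. So \eqref{Eq:Main} says that $\nu[\abs{x}^p] \leq \nu^0[\abs{x}^p]$. If all $a_i \geq 0$, this covariance is of positive type.

Let $v = \sum t_k e_k$ be the spectral decomposition of $v$. For real functions $f, g$, put
\begin{equation}
\label{Eq:Form}
\begin{split}
\E(f,g) & = \tr \bigl( v f(v) g(v) - f(v) \eta(g(v)) \bigr) \\
& = \frac{1}{2} \sum_{k,l} \tr(e_k \eta(e_l)) \bigl(f(t_k) - f(t_l)\bigr) \bigl(g(t_k) - g(t_l)\bigr).
\end{split}
\end{equation}
The weights $\tr(e_k \eta(e_l))$ are non-negative. We abbreviate $\E = \E(\id, \id) \geq 0$.

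\begin{Lemma}
\label{Lemma:Moments}
The measures $\nu$ and $\nu^0$ have the same moments up to order five, and $\nu[x^6] = \nu^0[x^6] - 3 \E$.
\end{Lemma}

\begin{proof}
By \eqref{Eq:Moments}, $M_2 = v$, $M_4 = v^2 + \eta(v)$, and $M_6 = v M_4 + \eta(v) v + \eta(M_4)$. Hence $\tr M_4 = 2 \tr v^2$ and
\[
\tr M_6 = 2 \tr v^3 + 3 \tr(v \eta(v)) = 5 \tr v^3 - 3 \E. \qedhere
\]
\end{proof}

\subsection{The logarithmic potential}

For $z \in \C^+$ and invertible $b \in \B$, let
\[
U(z) = \int_{\R} \log \abs{z - x} \,d\nu(x), \qquad
J(z,b) = \Re \tr \Bigl( z b - 1 - \frac{1}{2} b \eta(b) \Bigr) - \tr \log \abs{b}.
\]
Note that $\Tr \log \abs{b} = \log \abs{\det b}$. Formulas like the one in part (1) below are well known. See \cite{MaiS} for their connection with the Fuglede--Kadison determinant.

\begin{Lemma}
\label{Lemma:Potential}
Let $z \in \C^+$.
\begin{enumerate}
\item
$G(z)$ is a critical point of $J(z, \cdot)$, and $U(z) = J(z, G(z))$.
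\item
For $t_0 \leq t \leq t_1$, let $\eta_t$ be a covariance on $(\B, \tr_t)$, where $\eta_t$ and $\tr_t$ depend polynomially on $t$. Then
\[
U_{t_1}(z) - U_{t_0}(z) = \int_{t_0}^{t_1} (\partial_t J_t)(z, G_t(z)) \,dt.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The differential of $J(z, \cdot)$ at $b$ is $h \mapsto \Re \tr \bigl( (z - \eta(b) - b^{-1}) h \bigr)$, which vanishes at $b = G(z)$ by \eqref{Eq:Dyson}. So $J(z, G(z))$ and $U(z)$ have the same differential $\Re(\tr G(z) \,dz)$. Their difference tends to zero at infinity, and part (1) follows.

For large $\abs{z}$, the function $G_t(z)$ is smooth in $t$, by the implicit function theorem applied to \eqref{Eq:Dyson}. For such $z$, part (2) follows from part (1) and the chain rule. Both of its sides are harmonic in $z$, so they agree on all of $\C^+$.
\end{proof}

\begin{Lemma}
\label{Lemma:Monotone}
If $\eta$ and $\theta$ are covariances on $(\B, \tr)$ and $f$ is convex on $\R$, then $\nu_\eta[f] \leq \nu_{\eta + \theta}[f]$.
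\end{Lemma}

\begin{proof}
Apply Lemma~\ref{Lemma:Potential} to $\eta_t = \eta + t \theta$, for which $\partial_t J_t(z,b) = - \frac{1}{2} \Re \tr(b \theta(b))$. Comparing the expansions at infinity, we get for polynomial $f$
\[
\nu_{\eta + \theta}[f] - \nu_\eta[f] = \frac{1}{2} \int_0^1 \iint_{\R^2} \frac{f'(x) - f'(y)}{x - y} \tr \bigl( \mu_t(dx) \, \theta(\mu_t(dy)) \bigr) \,dt.
\]
The measure on $\R^2$ in this formula is positive. Finally, a convex function is, on any compact interval, a uniform limit of polynomials which are convex on that interval.
\end{proof}

\section{Exponents between four and six}
\label{Section:Small}

\begin{Prop}
\label{Prop:Small}
For any covariance on $M_d(\C)$ and $4 \leq p \leq 6$, $\nu[\abs{x}^p] \leq \nu^0[\abs{x}^p]$.
\end{Prop}

\begin{proof}
The endpoints are covered by Lemma~\ref{Lemma:Moments}, so let $4 < p < 6$. Fix $y > 0$. For positive definite $b$, let
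\[
K(b) = J(iy, -ib) = \tr \Bigl( y b - 1 + \frac{1}{2} b \eta(b) - \log b \Bigr).
\]
Since $\mu$ is symmetric, $b_0 = i G(iy)$ is positive definite. By Lemma~\ref{Lemma:Potential}, it is a critical point of $K$ and $K(b_0) = U(iy)$.

Any positive definite matrix lies on a curve
\[
b_s = b_0^{1/2} e^{s h} b_0^{1/2} = \sum_k e^{s \lambda_k} p_k,
\]
where $h$ is Hermitian with eigenvalues $\lambda_k$, and $p_k \geq 0$. The function $s \mapsto K(b_s)$ is the sum of an affine function and of exponentials with non-negative coefficients, so it is convex. Therefore $b_0$ minimizes $K$.

Now take $b = r(v)$, where $r(t) = \int y (y^2 + x^2)^{-1} \,d\gamma_t(x)$. Since $\E(r,r) \geq 0$,
\[
U(iy) \leq \tr \Bigl( y r(v) - 1 + \frac{1}{2} v r(v)^2 - \log r(v) \Bigr) = \int_{\R} \log \abs{iy - x} \,d\nu^0(x).
\]
The last equality is Lemma~\ref{Lemma:Potential} for $d = 1$, applied to each eigenvalue of $v$. Together with Lemma~\ref{Lemma:Moments}, this gives $\nu[\ell(x/y)] \leq \nu^0[\ell(x/y)]$ for the non-negative function
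\[
\ell(x) = \log(1 + x^2) - x^2 + x^4/2.
\]
It remains to integrate in $y$, since $\int_0^\infty \ell(x/y) y^{p-1} \,dy$ is a finite positive multiple of $\abs{x}^p$.
\end{proof}

\section{Exponents greater than six}
\label{Section:Large}

\subsection{The trace formula}

Let $F$ be the even function which vanishes on $[-2,2]$ and satisfies
\[
F(x) = \frac{1}{2} \int_2^{x} (y^2 - 1)^2 \sqrt{y^2 - 4} \,dy, \qquad x \geq 2.
\]
It is non-negative, convex and continuously differentiable, and it grows like $x^6$. Our goal is to show that
\[
\Delta(\eta) = \nu_\eta[F] - \nu_\eta^0[F]
\]
is non-positive. Let $d\omega(y) = (y^2 - 1)^2 \,d\gamma(y)$. This is a probability measure on $[-2,2]$ with second moment $2$. Define
\begin{align*}
W(\eta) & = \iint \log \abs{x - y} \,d\nu(x) \,d\omega(y), \\
u(t) & = \iint \log \abs{x - y} \,d\gamma_t(x) \,d\omega(y).
\end{align*}
By monotone convergence,
\begin{equation}
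\label{Eq:W-limit}
W(\eta) = \lim_{\varepsilon \rightarrow 0^+} \int U(y + i \varepsilon) \,d\omega(y).
\end{equation}

\begin{Prop}
\label{Prop:Trace}
For any covariance,
\begin{equation}
\label{Eq:Trace}
\Delta(\eta) = - \frac{1}{4} \E + \tr u(v) - W(\eta).
\end{equation}
The function $u$ is continuously differentiable on $(0, \infty)$, and on $[1, \infty)$ it satisfies
\begin{equation}
\label{Eq:u}
u(t) + t u'(t) = \frac{1}{2} \log t, \qquad u''(t) \geq - \frac{1}{54}.
\end{equation}
\end{Prop}

\begin{proof}
The Cauchy transform of $\omega$ is
\[
(z^2 - 1)^2 \frac{z - \sqrt{z^2 - 4}}{2} - (z^3 - z) = Q'(z) - \frac{1}{2} (z^2 - 1)^2 \sqrt{z^2 - 4},
\]
where $Q(z) = \frac{1}{12} z^6 - \frac{1}{2} z^4 + \frac{3}{4} z^2 + c$. It extends continuously from $\C^+$ to $\R$, where its real part is $Q' - F'$. So for a suitable constant $c$,
\[
\int \log \abs{x - y} \,d\omega(y) = Q(x) - F(x), \qquad x \in \R.
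\]
Integrating this identity against $\nu - \nu^0$ and using Lemma~\ref{Lemma:Moments}, we obtain \eqref{Eq:Trace}. The identity also shows that $u(t) = \int (Q - F)(x \sqrt{t}) \,d\gamma(x)$ is continuously differentiable.

For $\abs{y} \leq 2 \sqrt{t}$, the logarithmic potential of $\gamma_t$ at $y$ equals $\frac{y^2}{4t} + \frac{1}{2} \log t - \frac{1}{2}$. So for $t \geq 1$,
\[
u(t) = \frac{1}{2} \Bigl( \log t - 1 + \frac{1}{t} \Bigr).
\]
This gives the first relation in \eqref{Eq:u}. The function $u''(t) = t^{-3} - \frac{1}{2} t^{-2}$ is smallest at $t = 3$, which gives the second.
\end{proof}

\begin{Lemma}
\label{Lemma:Raising}
Let $a = (1 - v)_+^{1/2}$ and $\tilde{\eta}(b) = \eta(b) + a b a$. Then $\tilde{\eta}$ is a covariance with variance $\max(v,1)$, and $\Delta(\tilde{\eta}) \geq \Delta(\eta)$. If $\eta$ is of positive type, so is $\tilde{\eta}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lemma:Monotone}, $\nu[F]$ does not decrease. Since $\gamma_t[F] = 0$ for $t \leq 1$, $\nu^0[F]$ does not change. The last statement holds because $a \geq 0$.
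\end{proof}

\subsection{Covariances of positive type}

In this subsection $\B = M_d(\C)$ and $\tr = \Tr$. The first step of the next proof bounds $\abs{\det G}^{-2}$ from below by the capacity $\inf_{\rho > 0} \det \eta(\rho) / \det \rho$, a quantity introduced by Gurvits \cite{Gur}. The rest is an estimate of that capacity.

\begin{Lemma}
\label{Lemma:Capacity}
Let $\eta$ be of positive type, with invertible variance $v$. Then for all $z \in \C^+$,
\begin{equation}
\label{Eq:Capacity}
- \log \abs{\det G(z)} \geq \log \det \eta(v^{-1/2}).
\end{equation}
If $v \geq 1$, then also
\begin{equation}
\label{Eq:Jensen}
\log \det \eta(v^{-1/2}) \geq \frac{1}{2} \Tr \log v - \frac{1}{2} \E.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\rho = - \Im G(z)$ and $\rho' = \eta(\rho)^{-1}$, and let
\[
g = \rho^{1/2} \bigl(\rho^{-1/2} \rho' \rho^{-1/2}\bigr)^{1/2} \rho^{1/2}
\]
be their geometric mean. By \eqref{Eq:Imaginary},
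\[
\abs{\det G(z)}^2 \leq \det \rho \, \det \rho' = (\det g)^2.
\]
Diagonalizing $\rho^{-1/2} \rho' \rho^{-1/2}$, we can write
\[
\rho = \sum p_k, \qquad g = \sum \lambda_k p_k, \qquad \rho' = \sum \lambda_k^2 p_k
\]
with $p_k \geq 0$. The numbers $\Tr(p_k \eta(p_l))$ are non-negative and symmetric in $k, l$, and $2 \lambda_k \lambda_l \leq \lambda_k^2 + \lambda_l^2$. Hence
\[
\Tr(g \eta(g)) \leq \Tr(\rho' \eta(\rho)) = d.
\]
Let $h = v^{-1/2}$. By \eqref{Eq:Form}, $\Tr(h \eta(h)) \leq \Tr(v h^2) = d$. Applying the positive type condition to $g - h$, we get $\Tr(g \eta(h)) \leq d$. The eigenvalues of $g \eta(h)$ are positive, so by the arithmetic-geometric mean inequality $\det g \, \det \eta(h) \leq 1$. This proves \eqref{Eq:Capacity}.

The map $P(b) = h \eta(b) h$ is positive and unital. Jensen's inequality, applied to each vector of an orthonormal eigenbasis of $P(h)$, gives $\Tr \log P(h) \geq \Tr P(\log h)$. That is,
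\[
\log \det \eta(h) \geq \Tr \log v - \frac{1}{2} \Tr \bigl(v^{-1} \eta(\log v)\bigr) = \frac{1}{2} \Tr \log v + \frac{1}{2} \E(1/t, \log t).
\]
Both $1/t$ and $\log t$ are $1$-Lipschitz on $[1, \infty)$, so \eqref{Eq:Jensen} follows from \eqref{Eq:Form}.
\end{proof}

\begin{Thm}
\label{Thm:Positive}
For any covariance of positive type, $\nu[F] \leq \nu^0[F]$.
\end{Thm}

\begin{proof}
Fix $R \geq 1$. The covariances of positive type with $v \leq R$ form a compact set, on which $\Delta$ is continuous. Let $\eta$ maximize $\Delta$ on this set. By Lemma~\ref{Lemma:Raising}, we may assume that $v \geq 1$. It suffices to show that $\Delta(\eta) \leq 0$.

Apply Lemma~\ref{Lemma:Potential} to $\tr_t = t \Tr$ and $\eta_t = t \eta$, for $0 < t \leq 1$. Using \eqref{Eq:Dyson} and then \eqref{Eq:Capacity}, both for $\eta_t$, we get
\[
\begin{split}
(\partial_t J_t)(z, G_t) & = \Re \Tr \bigl(z G_t - 1 - t G_t \eta(G_t)\bigr) - \log \abs{\det G_t} \\
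& = - \log \abs{\det G_t} \geq \log \det \eta(v^{-1/2}) + \frac{d}{2} \log t.
\end{split}
\]
This bound does not depend on $z$. So by \eqref{Eq:W-limit},
\[
W(\eta) - t W(t \eta) \geq (1-t) \Bigl( \log \det \eta(v^{-1/2}) + \frac{d}{2} \log t \Bigr),
\]
where $W$, like $\Delta$ below, is computed with respect to $\Tr$. By maximality $\Delta(t \eta) \leq \Delta(\eta)$. Therefore, by \eqref{Eq:Trace},
\[
\begin{split}
(1-t) \Delta(\eta) & \leq \Delta(\eta) - t \Delta(t \eta) \\
& = - \frac{1 - t^4}{4} \E + \Tr \bigl(u(v) - t u(t v)\bigr) - \bigl(W(\eta) - t W(t \eta)\bigr).
\end{split}
\]
Divide by $1-t$ and let $t \rightarrow 1$. By \eqref{Eq:u} and \eqref{Eq:Jensen},
\[
\Delta(\eta) \leq - \E + \frac{1}{2} \Tr \log v - \log \det \eta(v^{-1/2}) \leq - \frac{1}{2} \E \leq 0. \qedhere
\]
\end{proof}

\subsection{Covariances on a commutative algebra}

Now let $\B = \C^d$, with weights $m_i$. A covariance is a matrix $S$ with non-negative entries such that $q_{ij} = m_i S_{ij}$ is symmetric. In this notation,
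\[
v_i = \sum_j S_{ij}, \qquad \E = \frac{1}{2} \sum_{i,j} q_{ij} (v_i - v_j)^2.
\]
The capacity of $S$ may vanish, so a uniform rescaling is no longer enough. Instead we decrease each weight at a rate proportional to the variance. For small $t \geq 0$, let
\begin{equation}
\label{Eq:Deformation}
m_i^t = m_i (1 - t v_i), \qquad S_{ij}^t = S_{ij} (1 - t v_j).
\end{equation}
Then $S^t$ is a covariance for the weights $m^t$, with variance $v - t S v$. We denote by $W_t$ and $\E_t$ the quantities corresponding to the pair $(m^t, S^t)$.

\begin{Lemma}
\label{Lemma:Deformation}
If $v \geq 1$, then as $t \rightarrow 0^+$,
\[
W_t - W_0 \leq - \frac{t}{2} \sum_i m_i v_i \log v_i + o(t), \qquad \E_t - \E_0 \leq - 2 t \E + o(t).
\]
\end{Lemma}

\begin{proof}
Let $G_i$ be the components of $G_t(z)$, and $\rho_i = - \Im G_i$. Since $m_i^t S_{ij}^t = q_{ij} (1 - t v_i)(1 - t v_j)$, we have
\[
\begin{split}
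(\partial_t J_t)(z, G_t) & = - \sum_i m_i v_i \Bigl( \Re \Bigl( z G_i - 1 - G_i \sum_j S^t_{ij} G_j \Bigr) - \log \abs{G_i} \Bigr) \\
& = \sum_i m_i v_i \log \abs{G_i},
\end{split}
\]
by \eqref{Eq:Dyson}. We estimate this sum in the manner of the Friedland--Karlin inequality \cite{FK}. By \eqref{Eq:Imaginary} and the concavity of the logarithm,
\[
\log \rho_i - 2 \log \abs{G_i} \geq \log \sum_j S_{ij}^t \rho_j \geq \log v_i + \sum_j \frac{S_{ij}}{v_i} \bigl( \log \rho_j + \log(1 - t v_j) \bigr).
\]
Multiply by $m_i v_i$ and sum over $i$. Since $\sum_i q_{ij} = m_j v_j$, the terms containing $\rho$ cancel, and
\[
\sum_i m_i v_i \log \abs{G_i} \leq - \frac{1}{2} \sum_i m_i v_i \bigl( \log v_i + \log(1 - t v_i) \bigr).
\]
This bound does not depend on $z$, so the first claim follows from Lemma~\ref{Lemma:Potential} and \eqref{Eq:W-limit}.

For the second claim, let
\[
L_i = \sum_j S_{ij} (v_i - v_j), \qquad T = \sum_{i,j} q_{ij} (v_i + v_j) (v_i - v_j)^2.
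\]
At $t = 0$, the derivative of $m_i^t S_{ij}^t$ is $-(v_i + v_j) q_{ij}$, and the derivative of the $i$-th component of the variance is $-(S v)_i = L_i - v_i^2$. So
\[
\left. \frac{d}{dt} \right|_{t=0} \E_t = - \frac{1}{2} T + \sum_{i,j} q_{ij} (v_i - v_j) (L_i - L_j - v_i^2 + v_j^2) = - \frac{3}{2} T + 2 \sum_i m_i L_i^2.
\]
By the Cauchy--Schwarz inequality, $L_i^2 \leq v_i \sum_j S_{ij} (v_i - v_j)^2$, and hence $2 \sum_i m_i L_i^2 \leq T$. Thus the derivative is at most $-T/2$. Since $v \geq 1$, we have $T \geq 4 \E$.
\end{proof}

\begin{Thm}
\label{Thm:Commutative}
For any weights and any covariance on $\C^d$, $\nu[F] \leq \nu^0[F]$.
\end{Thm}

\begin{proof}
By homogeneity we may take $m \in [0,1]^d$. Fix $R \geq 1$. The pairs $(m, S)$, where $m \in [0,1]^d$ and $S$ is a covariance for $m$ with $v \leq R$, form a compact set on which $\Delta$ is continuous. Let $(m, S)$ be a maximizer. By Lemma~\ref{Lemma:Raising}, we may assume that $v \geq 1$.

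The deformation \eqref{Eq:Deformation} stays in the set, and so does not increase $\Delta$. Using \eqref{Eq:Trace} and Lemma~\ref{Lemma:Deformation}, and then \eqref{Eq:u} and \eqref{Eq:Form}, we get
\[
\begin{split}
0 & \geq \frac{1}{2} \E - \sum_i m_i \bigl( v_i u(v_i) + u'(v_i) (S v)_i \bigr) + \frac{1}{2} \sum_i m_i v_i \log v_i \\
& = \frac{1}{2} \E + \sum_i m_i u'(v_i) \bigl(v_i^2 - (S v)_i\bigr)
= \frac{1}{2} \E + \E(u', \id) \geq \Bigl( \frac{1}{2} - \frac{1}{54} \Bigr) \E.
\end{split}
\]
Therefore $\E = 0$. So whenever $m_i > 0$ and $S_{ij} > 0$, we have $m_j > 0$ and $v_j = v_i$. By induction in \eqref{Eq:Moments}, the $i$-th component of $\mu$ is $\gamma_{v_i}$ for each $i$ with $m_i > 0$. Hence $\nu = \nu^0$, and the maximum of $\Delta$ is zero.
\end{proof}

\subsection{The inequality for semicircular sums}

\begin{Thm}
\label{Thm:Main}
Let $a_1, \ldots, a_n \in M_d(\C)$ be Hermitian, and $\eta(b) = \sum a_i b a_i$. Suppose that $\eta$ is of positive type, or that it maps diagonal matrices to diagonal matrices. Then for every real $p \geq 4$,
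\[
\norm{\sum a_i \otimes s_i}_p^p \leq \kappa_p \Tr \Bigl( \sum a_i^2 \Bigr)^{p/2}.
\]
Equality holds for scalar coefficients.
\end{Thm}

\begin{proof}
By Proposition~\ref{Prop:Small}, we may assume that $p > 6$. If $\eta$ preserves the diagonal matrices, then by \eqref{Eq:Moments} it has the same measures $\nu$ and $\nu^0$ as its restriction to them. This restriction is a covariance on $\C^d$ with all $m_i = 1$. So Theorem~\ref{Thm:Positive} or Theorem~\ref{Thm:Commutative} applies to $r^{-2} \eta$, and gives
\[
\nu[F(x/r)] \leq \nu^0[F(x/r)]
\]
for every $r > 0$. Now integrate in $r$, using
\[
\int_0^\infty F(x/r) r^{p-1} \,dr = \abs{x}^p \int_2^\infty F(y) y^{-p-1} \,dy.
\]
The last integral is positive, and it is finite because $p > 6$. For scalar coefficients, the sum is itself semicircular with variance $\sum a_i^2$.
\end{proof}

\begin{Example}
Let $a_i = n^{-1/2}(e_{0i} + e_{i0})$ for $1 \leq i \leq n$, where the $e_{ij}$ are matrix units. The corresponding covariance preserves the diagonal matrices. For $p > 2$,
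\[
\norm{\sum a_i \otimes s_i}_p^p = 2 \varphi \Bigl( \Bigl( \frac{1}{n} \sum s_i^2 \Bigr)^{p/2} \Bigr) \geq 2, \qquad \Tr v^{p/2} = 1 + n^{1 - p/2}.
\]
Since $\kappa_p < 2$ for $2 < p < 4$, the theorem does not extend to that range.
\end{Example}

\begin{Remark}
We do not know whether Theorem~\ref{Thm:Main} holds without any hypothesis on $\eta$. The trace formula and Lemma~\ref{Lemma:Raising} are valid in general. What is missing is an analogue of Lemma~\ref{Lemma:Deformation} when $v$ is not central.
\end{Remark}

\section{Haar unitaries}
\label{Section:Haar}

We use the following result of Hein{\"a}vaara \cite{Hei}.

\begin{Thm*}
Let $A, B$ be Hermitian matrices, $k$ an even integer, and $f$ a smooth function on $\R$ with $f^{(k)} \geq 0$. Then the $k$-th derivative of $t \mapsto \Tr f(A + t B)$ is non-negative.
\end{Thm*}

Combined with Lindeberg's replacement method, it allows us to compare Haar unitaries with circular variables. For scalar coefficients, comparisons of this kind were obtained by Soong \cite{Soo}. Let $c_1, \ldots, c_n$ be free circular variables with $\varphi(c_i^\ast c_i) = 1$.

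\begin{Prop}
\label{Prop:Comparison}
For any $a_1, \ldots, a_n \in M_d(\C)$ and $p \geq 4$,
\[
\norm{\sum (a_i \otimes u_i + a_i^\ast \otimes u_i^\ast)}_p \leq \norm{\sum (a_i \otimes c_i + a_i^\ast \otimes c_i^\ast)}_p.
\]
\end{Prop}

\begin{proof}
A function $h$ with $h^{(4)} \geq 0$ lies above the cubic polynomial which agrees with it to first order at $\pm 1$. Since $\gamma$ and $\frac{1}{2}(\delta_{-1} + \delta_1)$ have the same moments up to order three, it follows that
\begin{equation}
\label{Eq:Quadrature}
\frac{1}{2} \bigl(h(-1) + h(1)\bigr) \leq \gamma[h].
\end{equation}
Applying the preceding theorem to mollifications of $\abs{x}^p$, we see that \eqref{Eq:Quadrature} holds for $h(t) = \Tr \abs{A + t B}^p$.

Let $U_i, V_i$ be independent Haar distributed unitary $N \times N$ matrices. Let $D_i$ be real diagonal matrices whose entries are independent of each other and of the $U_i, V_i$. Put $Z_i = U_i D_i V_i$ and
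\[
H = \sum (a_i \otimes Z_i + a_i^\ast \otimes Z_i^\ast).
\]
The Hermitian matrix $H$ is an affine function of each diagonal entry of each $D_i$. We start with entries which are random signs, and replace them one at a time by variables with distribution $\gamma$. By \eqref{Eq:Quadrature}, $\frac{1}{N} \mathbb{E} \Tr \abs{H}^p$ does not decrease at any step.

By asymptotic freeness (see Lectures~15 and 23 of \cite{NS}), as $N \rightarrow \infty$ the family $(Z_i)$ converges in $\ast$-moments to $(u_i)$ before the replacements, and to $(c_i)$ after them. All the matrices are uniformly bounded in norm, so the inequality passes to the limit.
\end{proof}

Splitting each $c_i$ into its real and imaginary parts shows that the operator on the right in Proposition~\ref{Prop:Comparison} is a semicircular sum with Hermitian coefficients. Its covariance is
\begin{equation}
\label{Eq:Circular}
b \mapsto \sum (a_i b a_i^\ast + a_i^\ast b a_i).
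\end{equation}

\begin{Thm}
\label{Thm:Haar}
Suppose that $a_1, \ldots, a_n \in M_d(\C)$ are all positive semidefinite, or are all monomial. Then for every real $p \geq 4$,
\[
\norm{\sum a_i \otimes u_i}_p^p \leq \frac{\kappa_p}{2} \left( \Tr \Bigl( \sum a_i a_i^\ast \Bigr)^{p/2} + \Tr \Bigl( \sum a_i^\ast a_i \Bigr)^{p/2} \right).
\]
For each of the two classes, the best constant in \eqref{Eq:Khintchine} is $\kappa_p^{1/p}$.
\end{Thm}

\begin{proof}
Apply Proposition~\ref{Prop:Comparison} to the $2d \times 2d$ matrices $e_{12} \otimes a_i$. It gives
\[
2 \norm{\sum a_i \otimes u_i}_p^p \leq \nu_{\hat{\eta}}[\abs{x}^p],
\]
where by \eqref{Eq:Circular},
\[
\hat{\eta} \begin{pmatrix} b_{11} & b_{12} \\ b_{21} & b_{22} \end{pmatrix}
= \begin{pmatrix} \sum a_i b_{22} a_i^\ast & 0 \\ 0 & \sum a_i^\ast b_{11} a_i \end{pmatrix}.
\]
If the $a_i$ are monomial, then $\hat{\eta}$ preserves the diagonal matrices, and the inequality follows from Theorem~\ref{Thm:Main}.

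If the $a_i$ are positive semidefinite, let $\eta(b) = \sum a_i b a_i$. By \eqref{Eq:Moments}, the moments for $\hat{\eta}$ are $M_k \oplus M_k$, where $M_k$ are the moments for $\eta$. So $\nu_{\hat{\eta}} = 2 \nu_\eta$. Since $\eta$ is of positive type, Theorem~\ref{Thm:Main} applies again.

Finally, the scalars $a_i = n^{-1/2}$ belong to both classes. For them, the sums $\sum a_i u_i$ are uniformly bounded and converge in $\ast$-moments to a circular variable, whose $L^p$ norm is $\kappa_p^{1/p}$.
\end{proof}

\begin{Example}[Covering trees]
Consider a connected simple graph on $d$ vertices, with real weights $w_{ij} = w_{ji}$ on the edges. Lift the weights to the universal covering tree, and let $\pi$ be the density of states of the resulting weighted adjacency operator. That is, $\pi$ is the average of its spectral measures at lifts of the $d$ vertices. Counting closed walks shows that $d \cdot \pi$ is the distribution of
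\[
\sum_{i < j} w_{ij} (e_{ij} \otimes u_{ij} + e_{ji} \otimes u_{ij}^\ast),
\]
with one free Haar unitary for each edge. The covariance \eqref{Eq:Circular} preserves the diagonal matrices. So by Proposition~\ref{Prop:Comparison} and Theorem~\ref{Thm:Main},
\[
\int_{\R} \abs{x}^p \,d\pi(x) \leq \frac{\kappa_p}{d} \sum_i \Bigl( \sum_j w_{ij}^2 \Bigr)^{p/2}
\]
for all real $p \geq 4$. Regular graphs of large degree show that the constant cannot be improved.
\end{Example}

\end{document}
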